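\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\seed}{\Sigma}
\newcommand{\mut}{\mathrm{mut}}
\newcommand{\var}{\mathcal{A}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\dil}{\mathrm{Dil}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Deep points of acyclic cluster varieties and positroid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
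A point of a cluster variety is deep if it lies in no cluster torus, and mysterious if in addition no nontrivial cluster dilation fixes it. We determine the deep points of every cluster variety defined by an acyclic quiver, and classify the acyclic quivers that have mysterious points. We then prove that open positroid varieties have no mysterious points, as conjectured by Shende and Speyer, and that the same holds for double Bott--Samelson cells of type $A$. The statement does not extend to all braid varieties: we give a counterexample on six strands.
\end{abstract}

\maketitle

\section{Introduction}

Let $\var=\Spec(A)$ be the variety of a skew-symmetric cluster algebra. Each seed $\seed$ gives an open torus $T(\seed)\subseteq\var$, and a point outside all of these tori is called \emph{deep}. The cluster dilation group acts freely on every $T(\seed)$, so points with a nontrivial stabilizer are deep. The remaining deep points are called \emph{mysterious}.

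Shende and Speyer conjectured that open positroid varieties have no mysterious points. Castronovo, Gorsky, Simental and Speyer extended the conjecture to all locally acyclic cluster algebras \cite[Conjecture 1.1 and \S1.3]{CGSS}. The absence of mysterious points has been established in the following cases.
\begin{enumerate}
\item A two-parameter family of quivers containing the simply-laced finite types and the top positroid varieties of $\Gr(2,N)$ and $\Gr(3,N)$ \cite{CGSS}.
\item Trees, and quivers of rank $2$, by Neville and Simental \cite{NS}.
\item Locally acyclic algebras of surface type, and all finite types, by Tyler \cite{Tyler}.
\end{enumerate}
See also \cite{BM,Beyer} for the deep points of surface cluster algebras, and \cite{Quan} for double Bruhat cells. On the other hand, Neville and Simental found acyclic quivers with multiple arrows that do have mysterious points. They asked for conditions that exclude such points, and conjectured that plabic graphs have none.

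Our first result replaces their theorem on trees by a description of the deep locus for every acyclic quiver. Write $x_i'$ for the variable obtained by mutating the initial seed at $i$, and put
\[
Z(p):=\{i \text{ mutable}\mid x_i(p)=x_i'(p)=0\}.
\]

\begin{definition}
A \emph{stopping set} is a nonempty independent set $S$ of mutable vertices such that no mutable vertex is joined to $S$ by exactly one arrow. That is, $\sum_{i\in S}|b_{ij}|\neq1$ for every mutable $j$.
\end{definition}

\begin{theorem}\label{thm:acyclic}
Let $\seed$ be a seed whose quiver $Q$ has acyclic mutable part and arbitrary frozen vertices. For $p\in\var(\seed)$, the following are equivalent.
\begin{enumerate}
\item The point $p$ is deep.
\item The set $Z(p)$ contains a stopping set.
\item The lift of $p$ to some finite cyclic covering of $Q$ has a nontrivial stabilizer.
\end{enumerate}
\end{theorem}

Coverings are defined in Section \ref{sec:coverings}. Thus, in the acyclic case, the conjecture of \cite{CGSS} becomes true once stabilizers on coverings are taken into account.

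\begin{corollary}\label{cor:classification}
Let $\seed$ be as in Theorem \ref{thm:acyclic}.
\begin{enumerate}
\item The variety $\var(\seed)$ has mysterious points if and only if there is a stopping set $S$ such that the vectors $(b_{ij})_{i\in S}$, for $j$ mutable, generate $\Z^S$.
\item If each component of the underlying multigraph of the mutable part has at most one cycle, then there are no mysterious points.
\end{enumerate}
\end{corollary}

Part (2) contains the theorem on trees. The counterexample $3\xrightarrow{a}1\xleftarrow{b}2$ of \cite{NS}, with $a,b\geq2$ coprime, is the case $S=\{1\}$ of part (1).

\begin{example}\label{ex:six}
Take the quiver on six vertices with arrows
\[
4\to1,\quad 4\to2,\qquad 5\to2,\quad 5\to3,\qquad 6\to1,\quad 6\to2,\quad 6\to3.
\]
Then $\{1,2,3\}$ is a stopping set, and the vectors $(1,1,0)$, $(0,1,1)$, $(1,1,1)$ generate $\Z^3$. So mysterious points occur without multiple arrows. This graph has two independent cycles, so the bound in Corollary \ref{cor:classification}(2) is sharp.
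\end{example}

Our second result settles the conjecture of Shende and Speyer.

\begin{theorem}\label{thm:plabic}
Assume that the mutable part of $\seed$ is mutation equivalent to that of a reduced plabic graph or of a plabic fence. Then $\var(\seed)$ has no mysterious points. In particular, this holds for all open positroid varieties and all double Bott--Samelson cells of type $A$.
\end{theorem}

The top positroid variety of $\Gr(k,N)$ has no points with nontrivial stabilizer exactly when $\gcd(k,N)=1$ \cite[\S1.5]{CGSS}. Hence we obtain the following.

\begin{corollary}
For $0<k<N$, the top positroid variety of $\Gr(k,N)$ is the union of its cluster tori if and only if $\gcd(k,N)=1$.
\end{corollary}

Both families in Theorem \ref{thm:plabic} consist of braid varieties, up to torus factors. It is natural to ask whether the theorem holds for all braid varieties (compare \cite[\S1.4]{CGSS}). It does not.

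\begin{theorem}\label{thm:braid}
The braid variety of the six-strand positive braid word
\[
\beta=135\cdot2244\cdot1335\cdot24\cdot135\cdot24\cdot113355\cdot24,
\]
with the cluster structure of \cite{CGGLSS}, has mysterious points.
\end{theorem}

Here is how the proofs go. If a vertex is joined to the vanishing variables by exactly one arrow, then two mutations remove one of the zeros. This move comes from \cite[\S3.3]{NS}, and repeating it reaches a torus unless a stopping set is in the way. The main point of Theorem \ref{thm:acyclic} is that no other sequence of mutations can do better. We show that a stopping set produces a stabilizer on a covering, and that every cluster lifts to that covering. The term \emph{stopping set} is borrowed from coding theory \cite{DPTRU}, where the failure of iterative decoding is likewise explained by graph coverings \cite{KLVW}. Coverings of acyclic quivers have been used for other cluster-theoretic purposes in \cite{Haupt,HL}.

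For Theorem \ref{thm:plabic} we combine the freezing induction of \cite{NS} with the recursion on leaves of Muller--Speyer \cite{MS16} and Galashin--Lam \cite{GLlinks}. Freezing a leaf $u$ may create a stabilizer. However, we may freeze either $x_u$ or $x_u'$, and we prove that the two choices cannot both create one.

\begin{remark}
Theorem \ref{thm:plabic} proves the conjecture on plabic graphs in \cite{NS} for reduced graphs and for fences. We make no claim about other non-reduced graphs, and we do not describe the deep locus of an arbitrary locally acyclic cluster variety.
\end{remark}

Section \ref{sec:prelim} fixes notation. Theorem \ref{thm:acyclic} and Corollary \ref{cor:classification} are proved in Section \ref{sec:acyclic}, Theorem \ref{thm:plabic} in Section \ref{sec:plabic}, and Theorem \ref{thm:braid} in Section \ref{sec:braid}.

\section{Cluster varieties}\label{sec:prelim}

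\subsection{Seeds and dilations}
A seed $\seed$ consists of variables $x_1,\dots,x_{n+m}$ and an ice quiver $Q$, with mutable vertices $1,\dots,n$ and mutable part $Q^{\mut}$. We put $b_{ij}=\#\{i\to j\}-\#\{j\to i\}$. The exchange relations are
\begin{equation}\label{eq:exchange}
x_jx_j'=\prod_{i\to j}x_i+\prod_{j\to i}x_i\qquad(1\le j\le n),
\end{equation}
where the products run over arrows. The cluster algebra $A(\seed)$ is taken over $\C$, with the frozen variables inverted. By a point of $\var(\seed)=\Spec A(\seed)$ we mean a $\C$-point.

By \cite[Lemma 2.3]{GSV}, the cluster dilation group $\dil(\seed)$ consists of the $t\in(\C^\times)^{n+m}$ such that
\begin{equation}\label{eq:dil}
\prod_{i}t_i^{b_{ij}}=1\qquad(1\le j\le n).
\end{equation}
We call the $j$-th condition the \emph{equation at $j$}. Such a $t$ rescales every cluster variable. It multiplies $x_i$ by $t_i$ and $x_j'$ by $t_j^{-1}\prod_{i\to j}t_i$. Writing $\Stab_\seed(p)$ for the stabilizer of $p$, we get the following at once.

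\begin{lemma}\label{lem:tj}
Let $t\in\Stab_\seed(p)$. Then $t_j=1$ if $x_j(p)\neq0$. The same holds if $x_j'(p)\neq0$ and $x_i(p)\neq0$ for all neighbors $i$ of $j$.
\end{lemma}

A seed has \emph{really full rank} if the rows of the $(n+m)\times n$ matrix $(b_{ij})$ span $\Z^n$.

\begin{lemma}[{\cite[Corollary 3.19]{CGSS}}]\label{lem:frozen}
If a seed of really full rank has no mysterious points, then neither does any seed with the same mutable part.
\end{lemma}

\subsection{Freezing}\label{sec:freezing}
Let $\seed_k$ be the seed obtained by freezing the vertex $k$. Then $\dil(\seed)$ is the subgroup of $\dil(\seed_k)$ cut out by the equation at $k$.

The \emph{Banff} quivers form the smallest mutation-closed class that contains the edgeless quivers and has the following property: a quiver $R$ belongs to the class whenever it has an arrow $i\to j$ lying on no bi-infinite directed path such that $R-i$ and $R-j$ belong to the class. Adding an isolated vertex to a Banff quiver gives a Banff quiver. If $Q^{\mut}-k$ is Banff, then
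\[
A(\seed_k)=A(\seed)[x_k^{-1}]
\]
by \cite[Lemma 3.4]{Muller} and \cite{Muller2}; see also \cite[\S2]{MS16}. In that case $\var(\seed_k)=\{x_k\neq0\}$, and its cluster tori are cluster tori of $\var(\seed)$.

\subsection{Acyclic seeds}
Suppose that $Q^{\mut}$ is acyclic. Then $A(\seed)$ is generated by the $x_j$, the $x_j'$ and the inverses of the frozen variables, with defining relations \eqref{eq:exchange} \cite[Corollary 1.21]{BFZ}. Moreover, the set $\{i\mid x_i(p)=0\}$ is independent for every point $p$ \cite[\S3.1]{LS}.

\begin{lemma}\label{lem:stab}
If $Q^{\mut}$ is acyclic, then $\Stab_\seed(p)=\{t\in\dil(\seed)\mid t_i=1\text{ for all }i\notin Z(p)\}$.
\end{lemma}

\begin{proof}
One inclusion follows from Lemma \ref{lem:tj} and independence. Conversely, let $t$ be supported on $Z(p)$. We must check that $t$ preserves the value of $x_j'$ at $p$ for each mutable $j\notin Z(p)$. If one of the two monomials in \eqref{eq:exchange} involves no vertex of $Z(p)$, then $t$ fixes $x_j'$. Otherwise both monomials vanish at $p$. Since $x_j(p)\neq0$ by independence, we then have $x_j'(p)=0$.
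\end{proof}

\section{Acyclic cluster algebras}\label{sec:acyclic}

\subsection{Finding a torus}
The two results of this subsection hold for arbitrary seeds.

\begin{lemma}\label{lem:peel}
Let $i,j$ be mutable vertices with $|b_{ij}|=1$. Assume that $x_i(p)=x_i'(p)=0$, and that $x_k(p)\neq0$ for every $k\neq i$ adjacent to $i$ or $j$. Then the two new variables $x_j'$ and $x_i''$ of $\mu_i\mu_j(\seed)$ are nonzero at $p$.
\end{lemma}

\begin{proof}
Reversing all arrows if necessary, assume $i\to j$. Write
\[
x_jx_j'=x_iR+P,\qquad x_ix_i'=x_jK+L,
\]
where $P,R,K,L$ are monomials that are nonzero at $p$. Then $x_j'(p)=P(p)/x_j(p)\neq0$. The exchange relation at $i$ in $\mu_j(\seed)$ is $x_ix_i''=(KP+x_j'L)/D$, where $D=\gcd(P,L)$ accounts for the cancelled $2$-cycles. Substituting the two relations gives
\[
x_jDx_i''=Px_i'+RL,
\]
and the right side is nonzero at $p$.
\end{proof}

\begin{proposition}\label{prop:torus}
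Assume that $I=\{i\mid x_i(p)=0\}$ is independent and that $Z(p)$ contains no stopping set. Then $p$ lies in the torus of a seed obtained from $\seed$ by mutating at each vertex at most once.
\end{proposition}

\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being trivial. If there is some $i\in I\setminus Z(p)$, mutate at $i$. Otherwise $I=Z(p)$ is not a stopping set, so some mutable $j$ is joined to $I$ by exactly one arrow. Let $i\in I$ be the other end of this arrow, and apply $\mu_i\mu_j$, using Lemma \ref{lem:peel}.

In both cases the set of vanishing variables becomes $I\setminus\{i\}$. No mutated vertex is adjacent to $I\setminus\{i\}$. So the arrows at each $k\in I\setminus\{i\}$, and the variable $x_k'$, are unchanged, and the hypotheses persist. The later steps mutate only at $I\setminus\{i\}$ and at its neighbors, so no vertex is used twice.
\end{proof}

\subsection{Coverings}\label{sec:coverings}
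For the rest of this section $Q^{\mut}$ is acyclic. Choose $\ell\geq1$ and an integer $w(a)$ for each arrow $a$ of $Q$, with $w(a)=0$ if $a$ has a frozen endpoint. The associated \emph{cyclic covering} $\widetilde Q$ has vertices $(i,r)$ for $r\in\Z/\ell$, with $(i,r)$ frozen exactly when $i$ is. It has an arrow
\[
(i,r)\to(j,r+w(a))
\]
for each $a\colon i\to j$ and each $r$. Its mutable part is acyclic.

Let $\widetilde\seed$ be a seed with quiver $\widetilde Q$. The map of Laurent polynomial rings $\pi\colon x_{(i,r)}\mapsto x_i$ sends $x'_{(i,r)}$ to $x_i'$. It therefore restricts to a map $A(\widetilde\seed)\to A(\seed)$. The \emph{lift} of a point $p\colon A(\seed)\to\C$ is $\widetilde p:=p\circ\pi$. Note that $Z(\widetilde p)=Z(p)\times\Z/\ell$.

\begin{proposition}\label{prop:cover-stab}
If $Z(p)$ contains a stopping set $S$, then there is a cyclic covering on which $\widetilde p$ has a nontrivial stabilizer.
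\end{proposition}

\begin{proof}
For mutable $j$, let $d_j\neq1$ be the number of arrows joining $j$ to $S$. Let $\ell$ be an even multiple of all the nonzero $d_j$, and let $\zeta$ be a primitive $\ell$-th root of unity. Since $S$ is independent, each arrow of $Q^{\mut}$ meeting $S$ is counted by exactly one $d_j$. We may therefore choose $w$ so that, for every $j$ with $d_j\geq2$, the numbers
\[
\zeta^{-w(a)}\quad(a\colon i\to j,\ i\in S),\qquad -\zeta^{w(a)}\quad(a\colon j\to i,\ i\in S)
\]
are precisely the $d_j$-th roots of unity. These numbers sum to zero.

Put $t_{(i,r)}=\exp(\zeta^r)$ for $i\in S$, and $t_{(i,r)}=1$ otherwise. The left side of the equation at $(j,r)$ is the exponential of $\zeta^r$ times the above sum, which is empty if $d_j=0$. Hence $t$ is a nontrivial element of $\dil(\widetilde\seed)$. It fixes $\widetilde p$ by Lemma \ref{lem:stab}.
\end{proof}

To lift clusters, we use their description by quiver representations. For a representation $M$ of $Q^{\mut}$ with dimension vector $(m_i)$, put
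\[
X_M:=\prod_{i=1}^n x_i^{-m_i+\sum_{i\to k}m_k}\ \sum_{e}\chi(\Gr_e(M))\prod_{j=1}^n\hat y_j^{\,e_j},\qquad \hat y_j:=\prod_{i=1}^{n+m}x_i^{-b_{ij}}.
\]
Here $\sum_{i\to k}$ runs over arrows of $Q^{\mut}$, and $\Gr_e(M)$ is the variety of subrepresentations of dimension vector $e$. A representation $M$ is \emph{exceptional} if $\mathrm{End}(M)=\C$ and $\Ext^1(M,M)=0$. The following is the theorem of Caldero and Keller \cite{CK}, with coefficients supplied by \cite{DWZ} and \cite[Corollary 6.3]{FZ4}.

\begin{theorem}\label{thm:CK}
Up to multiplying each variable by a Laurent monomial in the frozen variables, the clusters of $A(\seed)$ are exactly the sets
\[
\{X_{M_1},\dots,X_{M_s}\}\cup\{x_k\mid k\in K\},
\]
where $K\subseteq\{1,\dots,n\}$, $s+|K|=n$, and the $M_i$ are pairwise non-isomorphic exceptional representations that vanish on $K$ and satisfy $\Ext^1(M_i,M_j)=0$ for all $i,j$.
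\end{theorem}

\begin{proposition}\label{prop:lift}
If $p$ lies in a cluster torus, then so does its lift to any cyclic covering.
\end{proposition}

\begin{proof}
Let $M$ be exceptional. Multiplying each map $M_a$ by $\lambda^{w(a)}$, for $\lambda\in\C^\times$, gives an exceptional representation with the same dimension vector. This representation is isomorphic to $M$, since both have open orbits. Thus the group
\[
H=\Big\{(\lambda,g)\in\C^\times\times\prod_i\mathrm{GL}(M_i)\ \Big|\ g_jM_ag_i^{-1}=\lambda^{w(a)}M_a\text{ for all }a\colon i\to j\Big\}
\]
surjects onto $\C^\times$, with kernel $\mathrm{Aut}(M)=\C^\times$. So $H$ is a torus and the surjection splits. A splitting gives a $\Z$-grading of $M$ in which $M_a$ has degree $w(a)$. Reducing degrees modulo $\ell$, we obtain a representation $\widetilde M$ of $\widetilde Q^{\mut}$. Let $\widetilde M\langle r\rangle$, for $r\in\Z/\ell$, be its shifts.

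The grading makes $\C^\times$ act on $\Gr_e(M)$. The $\Z/\ell$-graded subrepresentations form a closed invariant subvariety, which contains all the fixed points and so has the same Euler characteristic as $\Gr_e(M)$. This subvariety is the disjoint union of the $\Gr_{\widetilde e}(\widetilde M)$ with $\sum_r\widetilde e_{(i,r)}=e_i$ for all $i$. The map $\pi$ sends $\hat y_{(j,r)}$ to $\hat y_j$, and it matches the monomial prefactors. Therefore
\begin{equation}\label{eq:pushX}
\pi\big(X_{\widetilde M\langle r\rangle}\big)=X_M\qquad\text{for all }r.
\end{equation}

For two such representations $M$ and $M'$, the complex
\[
\bigoplus_i\Hom(M_i,M_i')\longrightarrow\bigoplus_{a\colon i\to j}\Hom(M_i,M_j')
\]
that computes $\Hom$ and $\Ext^1$ splits according to degrees modulo $\ell$. This gives
\begin{equation}\label{eq:ext}
\Ext^d(M,M')=\bigoplus_{r\in\Z/\ell}\Ext^d(\widetilde M,\widetilde M'\langle r\rangle),\qquad d=0,1.
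\end{equation}

Now take a cluster that is nonzero at $p$, with data $(M_1,\dots,M_s;K)$. By \eqref{eq:ext}, the $\ell s$ representations $\widetilde M_i\langle r\rangle$ are exceptional and have no extensions between them. They are pairwise non-isomorphic: for equal $i$ this follows from \eqref{eq:ext} and $\mathrm{End}(M_i)=\C$, and for distinct $i$ it follows by forgetting the grading. They vanish on $K\times\Z/\ell$, and $\ell s+\ell|K|=\ell n$. By Theorem \ref{thm:CK} they define a cluster of $A(\widetilde\seed)$. This cluster is nonzero at $\widetilde p$ by \eqref{eq:pushX}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:acyclic} and Corollary \ref{cor:classification}}

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
Proposition \ref{prop:torus} gives (1)$\Rightarrow$(2), and Proposition \ref{prop:cover-stab} gives (2)$\Rightarrow$(3). If (3) holds, then $\widetilde p$ is deep, so $p$ is deep by Proposition \ref{prop:lift}.
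\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classification}]
For an independent set $S$, let $L_S\subseteq\Z^S$ be the subgroup generated by the vectors $(b_{ij})_{i\in S}$ for $j$ mutable. By \eqref{eq:dil}, the dilations supported on $S$ form the group $\Hom(\Z^S/L_S,\C^\times)$.

If $p$ is mysterious, then $Z(p)$ contains a stopping set $S$, and $L_S=\Z^S$ by Lemma \ref{lem:stab}. Conversely, let $S$ be a stopping set with $L_S=\Z^S$. The monomials $\hat y_i$, for $i\in S$, are multiplicatively independent and involve only the $x_j$ with $j\notin S$. Choose nonzero values for these $x_j$ such that $\hat y_i=-1$ for all $i\in S$. Set $x_i=x_i'=0$ for $i\in S$, and solve \eqref{eq:exchange} for the other $x_j'$. This gives a point with $Z(p)=S$, which is deep and has trivial stabilizer. This proves (1).

For (2), suppose that $S$ is a stopping set with $L_S=\Z^S$, and let $J$ be its set of mutable neighbors. Then $|J|\geq|S|$. Each $j\in J$ is joined to $S$ by at least two arrows. Some $j$ is joined by at least three, since otherwise every vector of $L_S$ would have even coordinate sum. So there are at least $2|J|+1>|J|+|S|$ arrows between $J$ and $S$. But in a multigraph with at most one cycle per component, no subgraph has more edges than vertices.
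\end{proof}

\section{Plabic graphs}\label{sec:plabic}

\subsection{Removing a leaf}
Call a quiver \emph{good} if it is Banff and no seed having it as mutable part has mysterious points. This property is invariant under mutation, and the empty quiver is good.

\begin{lemma}\label{lem:isolated}
If $u$ is an isolated vertex of $Q^{\mut}$ and $Q^{\mut}-u$ is good, then $Q^{\mut}$ is good.
\end{lemma}

\begin{proof}
Let $p$ have trivial stabilizer. Changing the signs of $x_u$ and $x_u'$, and of no other cluster variable, is a nontrivial dilation. So one of these two variables is nonzero at $p$, and we may assume that it is $x_u$. All neighbors of $u$ are frozen, so every element of $\Stab_{\seed_u}(p)$ satisfies the equation at $u$. Hence $\Stab_{\seed_u}(p)$ is trivial, and $p$ lies in a cluster torus.
\end{proof}

\begin{lemma}\label{lem:leaf}
Suppose that exactly one arrow of $Q^{\mut}$ is incident to $u$, and let $v$ be its other end. Assume that $Q^{\mut}-u$ and $Q^{\mut}-\{u,v\}$ are good. Then $Q^{\mut}$ is Banff, and the following hold.
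\begin{enumerate}
\item If $p$ is mysterious, then $x_v(p)=0$ and $x_u(p)x_u'(p)\neq0$. Moreover, both $\Stab_{\seed_u}(p)$ and $\Stab_{(\mu_u\seed)_u}(p)$ contain an element $t$ that violates the equation at $u$, and any such $t$ has $t_v\neq1$.
\item If $v$ is a sink of $Q^{\mut}$, then $Q^{\mut}$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
The quiver $Q^{\mut}-v$ is $Q^{\mut}-\{u,v\}$ with an isolated vertex added, so it is Banff. Hence $Q^{\mut}$ is Banff, and Section \ref{sec:freezing} applies to both $u$ and $v$.

Let $p$ be mysterious. Suppose first that $x_u(p)=x_u'(p)=0$. The exchange relation at $u$ forces $x_v(p)\neq0$. Let $\seed'$ be obtained from $\seed_v$ by deleting $u$, so that $A(\seed_v)=A(\seed')[x_u,x_u']$. Let $p'$ be the restriction of $p$ to $A(\seed')$, and take $t\in\Stab_{\seed'}(p')$.

Since $|b_{uv}|=1$, there is a unique value of $t_u$ for which the equation at $v$ holds. The equation at $u$ holds too, because $t$ equals $1$ at $v$ and at the frozen vertices. The extended element lies in $\dil(\seed)$. It fixes $p$, since it fixes $p'$ and only rescales $x_u$ and $x_u'$. Thus $t=1$.

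As $Q^{\mut}-\{u,v\}$ is good, mutations away from $u$ and $v$ lead to a seed in which only $x_u$ vanishes at $p$. In that seed $u$ is still joined to $v$ by a single arrow, so $\{u\}$ is not a stopping set. By Proposition \ref{prop:torus}, $p$ is not deep, a contradiction.

We may therefore assume that $x_u(p)\neq0$, after possibly mutating at $u$. Then $p$ is a deep point of $\var(\seed_u)$. Since $Q^{\mut}-u$ is good, there is some $t\neq1$ in $\Stab_{\seed_u}(p)$. This $t$ is not in $\dil(\seed)$, so it violates the equation at $u$. As $t$ equals $1$ at the frozen vertices, this means that $t_v\neq1$, and so $x_v(p)=0$. Exactly one monomial in the exchange relation at $u$ now vanishes at $p$. Hence $x_u'(p)\neq0$, and the same argument applies to $\mu_u\seed$. This proves (1).

For (2), let $v$ be a sink and let $p$ be mysterious. One monomial in the exchange relation at $v$ involves only frozen variables. Since $x_v(p)=0$, the other monomial is also nonzero at $p$. So the variables at all neighbors of $v$ are nonzero at $p$, both in $\seed$ and in $\mu_u\seed$. By Lemma \ref{lem:peel}, in at least one of these two seeds the mutation at $v$ produces a variable that is nonzero at $p$. Applying Lemma \ref{lem:tj} to that seed with $u$ frozen, we find $t_v=1$ on the whole stabilizer. This contradicts (1).
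\end{proof}

\subsection{Reduced plabic graphs}
We follow the conventions of \cite{MS17}. A plabic graph $G$ is bipartite and has boundary vertices $1,\dots,N$, each adjacent to a white vertex. Bivalent vertices are inserted when needed. The seed $\seed_G$ has one variable for each face, and the boundary faces are frozen.

A reduced graph determines a bounded affine permutation $f\colon\Z\to\Z$, with $f(j+N)=f(j)+N$ and $j\le f(j)\le j+N$. The open positroid variety $\Pi_f^\circ\subseteq\Gr(k,N)$ consists of the row spans of the matrices whose columns $w_j$, indexed modulo $N$, satisfy
\begin{equation}\label{eq:f}
f(j)=\min\{r\geq j\mid w_j\in\mathrm{span}(w_{j+1},\dots,w_r)\}
\end{equation}
for all $j$ \cite{KLS}. Let $s_i$ be the affine transposition of $i$ and $i+1$. A \emph{bridge} at $(i,i+1)$ is an edge joining the legs at these two boundary vertices. It can be colored in two ways. We use the following known facts.

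\begin{enumerate}
\item[(P1)] Every $f$ has a reduced graph, and any two of them give mutation equivalent seeds. If $f(j)\in\{j,j+N\}$, then $j$ is attached to a lollipop, which can be deleted without changing the mutable quiver \cite{Postnikov}.

\item[(P2)] Suppose that $f$ has no fixed points modulo $N$. If $f(i)<f(i+1)$, then adding a suitably colored bridge at $(i,i+1)$ to any reduced graph for $fs_i$ gives a reduced graph for $f$. If $f^{-1}(i)<f^{-1}(i+1)$, the same holds with $s_if$ and the opposite coloring \cite[\S7]{Lam}.

\item[(P3)] Face labels identify $\var(\seed_G)$ with the affine cone over $\Pi_f^\circ$, compatibly with square moves \cite{GL}. Composing with a twist gives a morphism $W\colon\var(\seed_G)\to\Pi_f^\circ$ that depends only on $f$. On $T(\seed_G)$, it is the boundary measurement map of $G$ for the following edge weights. An internal edge between faces $F$ and $F'$ has weight $1/(x_Fx_{F'})$, and a boundary edge has weight $1/x_F$ for one of its two adjacent faces $F$. After a monomial gauge factor is included, these weights identify $T(\seed_G)$ with the torus of edge weights modulo gauge transformations of product one \cite[\S5 and Theorem 7.1]{MS17}.
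\end{enumerate}

For the weights in (P3), the alternating product around an interior face $F$ is $\hat y_F^{\pm1}$. The boundaries of the interior faces form a basis of $H_1(G,\Z)$. Hence the $\hat y_F$ are part of a basis of the character lattice of $T(\seed_G)$, which says that $\seed_G$ has really full rank.

A \emph{double bridge} at $(i,i+1)$ is a pair of successive bridges with opposite colorings. They bound a square face. The next lemma is essentially the reduction used in \cite{MS16,GLlinks}. We include a proof because we need the inequalities.

\begin{lemma}\label{lem:double}
A nonempty mutable quiver of a reduced plabic graph is mutation equivalent to the mutable quiver of a reduced graph that has a double bridge and satisfies $2\le f(j)-j\le N-2$ for all $j$.
\end{lemma}

\begin{proof}
Among the reduced graphs with mutable quiver in the given mutation class, minimize first $N$ and then $\min_j(f(j)-j)$. By (P1), $f$ has no fixed points modulo $N$. Suppose that $f(i)=i+1$ or $f(i+1)=i+N$. Then $f(i)<f(i+1)$, and $fs_i$ has a lollipop at $i$ or $i+1$. A bridge attached to this lollipop creates no interior face, so (P2) and (P1) allow us to lower $N$. This proves the inequalities. In particular, $f(i)$ and $f(i+1)$ are not congruent to $i$ or $i+1$ modulo $N$, for any $i$.

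Choose $i$ minimizing $f(i)-i$, so that $f(i)<f(i+1)$. Suppose that $f^{-1}(i)>f^{-1}(i+1)$. Then $h=s_ifs_i$ is bounded, has no fixed points, and satisfies $h^{-1}(i)<h^{-1}(i+1)$. By (P2), reduced graphs for $f$ and for $h$ are obtained from a single graph for $fs_i=s_ih$ by adding a bridge at $(i,i+1)$ in its two colorings. These two graphs have the same mutable quiver. But $h(i+1)-(i+1)=f(i)-i-1$, which contradicts minimality.

So $f^{-1}(i)<f^{-1}(i+1)$. The permutation $fs_i$ satisfies the same inequality and has no fixed points. Applying (P2) twice gives a double bridge.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $G$ be as in Lemma \ref{lem:double}, let $u$ be the square face of its double bridge, and put $\seed=\seed_G$. If $x_u(p)x_u'(p)\neq0$, then every element of at least one of the groups $\Stab_{\seed_u}(p)$ and $\Stab_{(\mu_u\seed)_u}(p)$ satisfies the equation at $u$.
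\end{proposition}

\begin{proof}
By cyclic symmetry, assume that the double bridge is at $(1,2)$. The square move at $u$ realizes $\mu_u$ and reverses the coloring of both bridges. So we may assume that the outer bridge of $G$ is white on leg $1$. Let $G^-$ be $G$ with this bridge removed. It is reduced, and its mutable quiver is $Q^{\mut}-u$, which is Banff by \cite{MS16}. Hence $\var(\seed_u)=\{x_u\neq0\}$.

Let $a$ be the alternating product of the edge weights along the path from $1$ to $2$ through the outer bridge, taken so that the bridge has exponent $1$. This path borders only $u$ and boundary faces. So $a$ is a Laurent monomial in $x_u$ and the frozen variables, and it is invertible on $\{x_u\neq0\}$. Define a morphism $W^-\colon\{x_u\neq0\}\to\Gr(k,N)$ by replacing the column $w_2$ of $W$ with $w_2-aw_1$. On $T(\seed)$, this is the boundary measurement map of $G^-$ for the restricted weights \cite[\S9.3]{MS17}.

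Let $t\in\dil(\seed_u)$. It multiplies the edge weights by factors whose alternating product around every interior face of $G^-$ is $1$. After a gauge transformation, these factors equal $1$ on the internal edges of $G^-$, and equal some $d_j$ on the boundary edge at $j$. Consequently
\begin{equation}\label{eq:equivariant}
W^-(t\cdot q)=W^-(q)\,\mathrm{diag}(d_1,\dots,d_N)
\end{equation}
for $q\in T(\seed)$, and by density for all $q$ with $x_u(q)\neq0$.

Now suppose that $t$ fixes $p$ and violates the equation at $u$. Since $a(p)\neq0$, the element $t$ fixes the monomial $a$. It multiplies the alternating product along the path from $1$ to $2$ through the inner bridge by $(d_1/d_2)^{\pm1}$. These two paths differ by the boundary of $u$, and $t$ does not fix $\hat y_u$. Hence $d_1\neq d_2$.

Fix a matrix $(w_1,\dots,w_N)$ representing $W(p)$. By \eqref{eq:equivariant}, there is $g\in\mathrm{GL}_k$ such that
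\[
gw_j=d_jw_j\quad(j\neq2),\qquad g\big(w_2-a(p)w_1\big)=d_2\big(w_2-a(p)w_1\big).
\]
Suppose that $\Stab_{(\mu_u\seed)_u}(p)$ also contains an element violating the equation at $u$. We apply the same argument to the square-moved graph, for which $W$ is the same and the roles of columns $1$ and $2$ are exchanged. It gives $h\in\mathrm{GL}_k$, scalars $e_j$ with $e_1\neq e_2$, and a scalar $b\neq0$, such that
\[
hw_j=e_jw_j\quad(j\neq1),\qquad h(w_1-bw_2)=e_1(w_1-bw_2).
\]

By \eqref{eq:f} and the inequalities of Lemma \ref{lem:double}, the vectors $w_1,w_2$ are linearly independent and the vectors $w_3,\dots,w_N$ span $\C^k$. The latter are eigenvectors of both $g$ and $h$, so $g$ and $h$ commute. Both preserve the plane $\mathrm{span}(w_1,w_2)$ and have two distinct eigenvalues on it. They must therefore have the same two eigenlines in this plane. But $w_2$ is an eigenvector of $h$, and it is proportional to neither $w_1$ nor $w_2-a(p)w_1$. This is a contradiction.
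\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plabic} for reduced graphs]
We show by induction on the number of interior faces that the mutable quiver of a reduced graph $G$ is good. If this quiver is nonempty, we may take $G$ as in Lemma \ref{lem:double}. The square $u$ borders three boundary faces and one more face $v$, across the inner bridge. Removing the outer bridge gives a reduced graph with mutable quiver $Q^{\mut}-u$, which is good by induction. If $v$ is a boundary face, Lemma \ref{lem:isolated} applies.

Otherwise $u$ is a leaf attached to $v$. Removing both bridges gives a reduced graph with mutable quiver $Q^{\mut}-\{u,v\}$, which is also good. By Lemma \ref{lem:leaf}(1) and Proposition \ref{prop:dichotomy}, $Q^{\mut}$ is Banff and $\var(\seed_G)$ has no mysterious points. Since $\seed_G$ has really full rank, Lemma \ref{lem:frozen} shows that $Q^{\mut}$ is good.
\end{proof}

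\subsection{Plabic fences}
Let $\beta$ be a word in the positive integers. A \emph{brick} in row $i$ is a pair $[c,c^+]$ of positions of consecutive occurrences of the letter $i$. The quiver $Q_\beta$ has the bricks as vertices. It has an arrow from each brick to the next one in its row. It also has an arrow $[d,d^+]\to[c,c^+]$ whenever the two bricks lie in adjacent rows and $c<d<c^+<d^+$.

Up to mutation, the $Q_\beta$ are the mutable quivers of plabic fences and of double Bott--Samelson cells of type $A$. The mutation class of $Q_\beta$ is unchanged by commutations, braid moves and cyclic rotations of $\beta$ \cite[\S12]{FPST}, \cite{SW}.

\begin{proof}[Proof of Theorem \ref{thm:plabic} for fences]
We show by induction on the length of $\beta$ that $Q_\beta$ is good. If no letter is repeated, then $Q_\beta$ is empty.

Otherwise we may assume that $\beta=ii\beta'$, by the following standard argument. Use the moves to maximize the sum of the letters. Some letter is still repeated. Considering the smallest such letter and rotating, we find a factor $i\gamma i$ in which $\gamma$ contains neither $i$ nor $i-1$. Take a shortest factor of this kind, over all $i$. Then $i+1$ occurs at most once in $\gamma$. If it occurred once, commutations and a braid move would increase the sum. So it does not occur, and commutations produce $ii$.

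Let $u$ be the brick $[1,2]$, so that $Q_\beta-u=Q_{i\beta'}$. If $i$ does not occur in $\beta'$, then $u$ is isolated and Lemma \ref{lem:isolated} applies. Otherwise let $v=v_0,v_1,\dots,v_r$ be the other bricks of row $i$, from left to right. The only arrow at $u$ is $u\to v$, and $Q_\beta-\{u,v\}=Q_{\beta'}$. By Lemma \ref{lem:leaf}(2), it suffices to show that $v$ becomes a sink after mutating at $v_1,\dots,v_r$ in this order.

For a brick $a$ outside row $i$, put $\sigma_s(a)=\sum_{q=0}^s b_{v_qa}$, computed in $Q_\beta$. There is at most one arrow $v_q\to a$. If there is one, then $a$ starts inside some $v_{q'}$ with $q'<q$, and there is an arrow $a\to v_{q'}$. Hence $\sigma_s(a)\le0$ for all $s$.

We claim that the following hold after mutating at $v_1,\dots,v_s$. Statements about $v_q$ with $q>r$ are to be omitted.
\begin{itemize}
\item Within $\{v_0,\dots,v_r\}$, the arrows meeting $v$ or $v_{s+1}$ are $v\to v_{s+1}\to v_{s+2}$ and, if $s\geq1$, also $v_{s+1}\to v_s\to v$.
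\item We have $b_{va}\le0$ and $b_{va}+b_{v_{s+1}a}=\sigma_{s+1}(a)$.
\item The entries $b_{v_qa}$ with $q>s+1$ are unchanged.
\end{itemize}
This is clear for $s=0$. Let $c=b_{v_{s+1}a}$. Mutation at $v_{s+1}$ creates $v\to v_{s+2}$ and, if $s\geq1$, cancels $v_s\to v$. It adds $\max(c,0)$ to $b_{va}$ and $\min(c,0)$ to $b_{v_{s+2}a}$. The new value of $b_{va}$ is thus $\max(b_{va},\sigma_{s+1}(a))\le0$, and the claim follows for $s+1$. For $s=r$, it says that $v$ is a sink.
\end{proof}

\section{A braid variety with mysterious points}\label{sec:braid}

\subsection{The quiver of a weave}
We recall the rules of \cite[\S4]{CGGLSS} for a word $\beta$ with Demazure product $w_0$. A \emph{Demazure weave} transforms $\beta$ into a reduced word for $w_0$ by commutations $ij\to ji$, braid moves $iji\to jij$ and \emph{contractions} $ii\to i$.

The vertices of the quiver are the contractions. Each contraction has a \emph{cycle}, which assigns weights to the letters of all the words. The weights are zero before that contraction. Just after it, the new letter has weight $1$ and the others have weight $0$. Under the three kinds of moves, the weights then change by
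\[
(a,b)\mapsto(b,a),\qquad(a,b,c)\mapsto(b+c-\nu,\ \nu,\ a+b-\nu),\qquad(a,b)\mapsto\min(a,b),
\]
where $\nu=\min(a,c)$. A vertex is mutable if and only if its cycle vanishes on the last word.

Let $\rho_r=s_{i_1}\cdots s_{i_{r-1}}(\alpha_{i_r})$ be the roots of a reduced word $i_1i_2\cdots$. Under a sequence of commutations and braid moves between two reduced words, the resulting weights $c_r$ do not depend on the sequence chosen, and the \emph{root sum} $\sum_rc_r\rho_r$ is preserved \cite{Lusztig}.

Up to a global sign, the exchange matrix entry of two mutable vertices with cycles $c,c'$ is a sum of local contributions. Commutations contribute zero. A contraction with weights $(a,b)\mapsto d$ and $(a',b')\mapsto d'$ contributes
\begin{equation}\label{eq:det}
\det\begin{pmatrix}1&1&1\\a&d&b\\a'&d'&b'\end{pmatrix}.
\end{equation}
By \cite[Lemma 4.25]{CGGLSS}, a sequence of commutations and braid moves between two reduced words contributes, up to sign, the difference between the values at its two ends of
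\[
\omega(c,c')=\tfrac12\sum_{r,s}\mathrm{sign}(s-r)\,c_rc_s'\,(\rho_r,\rho_s).
\]

Finally, inspection of the three rules gives the following observation.
\begin{itemize}
\item[$(*)$] Once a cycle has been created, the Demazure product of the subword formed by its letters of weight zero does not change.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:braid}}
Put $O=135$ and $E=24$. Both $(OE)^3$ and $(EO)^3$ are reduced words for $w_0\in S_6$. In a reduced word for $w_0$ that ends with $i$, the last root is $\alpha_{6-i}$. We use the following weave.
\begin{enumerate}
\item Contract $22$, $44$ and the first $33$ in $\beta$, obtaining $(OE)^3\cdot113355\cdot E$. Call these three vertices $g_1,g_2,g_3$.
\item Change the prefix $(OE)^3$ into $(EO)^3$.
\item For $i=1,3,5$, use commutations to form $iii$. Contract its left two letters, calling this vertex $u_i$, and then contract the remaining $ii$. The word is now $(EO)^3E$.
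\item Change the prefix $(EO)^3$ back into $(OE)^3$, and contract $22$ and $44$.
\end{enumerate}
We take root sums in the reduced prefix of length $15$. After step (1), the root sums of $g_1,g_2,g_3$ are
\[
\alpha_1+\alpha_2+\alpha_3,\qquad\alpha_3+\alpha_4+\alpha_5,\qquad\alpha_1+\alpha_2+\alpha_3+\alpha_4+\alpha_5.
\]
In steps (3) and (4), a contraction of the letter $i$ lowers the root sum of an existing cycle by a multiple of $\alpha_{6-i}$.

\emph{Mutable vertices.} The cycle of $u_i$ is killed by the next contraction of $i$, so $u_i$ is mutable. The other five cycles created in steps (3) and (4) have root sum $\alpha_{6-i}$, where $i$ is the letter contracted. No later contraction involves $i$, so these five vertices are frozen.

After step (1), the letters of weight zero for $g_j$ contain the word $(OE)^4$ with one letter deleted. For $g_1$ and $g_2$, the deleted letter is in the second of the eight blocks, and the last six blocks spell $w_0$. For $g_3$, it is the letter $3$ in the third block. Then the letter $3$ of the first block, the letters $15$ of the third, and the last five blocks spell $w_0$. By $(*)$, each cycle $g_j$ vanishes on the last word. So the mutable vertices are $g_1,g_2,g_3,u_1,u_3,u_5$.

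\emph{Arrows at the $u_i$.} At the contraction $u_i$, the cycle $g_j$ has weights $(c,0)\mapsto0$ for some $c\geq0$. This is the only move that can lower the coefficient of $\alpha_{6-i}$ in its root sum, and that root sum ends at zero. So $c$ is the initial coefficient of $\alpha_{6-i}$. The determinant \eqref{eq:det} for the pair $(g_j,u_i)$ equals $c$ at this contraction, and no other move contributes. There are no arrows among the $u_i$. Thus all arrows between the $g_j$ and the $u_i$ point the same way, and the multiplicities from $g_1,g_2,g_3$ to $(u_1,u_3,u_5)$ are
\begin{equation}\label{eq:vectors}
(0,1,1),\qquad(1,1,0),\qquad(1,1,1).
\end{equation}

\emph{Acyclicity.} We claim that $g_1$ and $g_2$ are not adjacent. At each contraction in step (1), one of their cycles vanishes. At each later contraction, both have weights of the form $(\ast,0)\mapsto0$. So all the determinants \eqref{eq:det} for this pair vanish. At the two ends of step (2), and of the braid moves in step (4), the symmetry $i\mapsto6-i$ preserves the word up to commutations and exchanges the two cycles. As $\omega$ is antisymmetric and invariant under this symmetry, it vanishes there. This proves the claim. An oriented cycle cannot pass through any $u_i$, and by the claim there is none among $g_1,g_2,g_3$. So the mutable quiver is acyclic.

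By \eqref{eq:vectors}, the set $\{u_1,u_3,u_5\}$ is a stopping set whose vectors generate $\Z^3$, as in Example \ref{ex:six}. Corollary \ref{cor:classification}(1) now gives mysterious points. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem{Beyer} J. Beyer, \emph{Deep points of cluster algebras II: Punctured marked surfaces}, arXiv:2609.38068.

\bibitem{BM} J. Beyer and G. Muller, \emph{Deep points of cluster algebras}, arXiv:2403.15589.

\bibitem{CK} P. Caldero and B. Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006).

\bibitem{CGGLSS} R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen and J. Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025); arXiv:2207.11607.

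\bibitem{CGSS} M. Castronovo, M. Gorsky, J. Simental and D. Speyer, \emph{Cluster deep loci and mirror symmetry}, arXiv:2402.16970.

\bibitem{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations II}, J. Amer. Math. Soc. 23 (2010).

\bibitem{DPTRU} C. Di, D. Proietti, I. E. Telatar, T. Richardson and R. Urbanke, \emph{Finite-length analysis of low-density parity-check codes on the binary erasure channel}, IEEE Trans. Inform. Theory 48 (2002).

\bibitem{FPST} S. Fomin, P. Pylyavskyy, E. Shustin and D. Thurston, \emph{Morsifications and mutations}, J. Lond. Math. Soc. 105 (2022).

\bibitem{FZ4} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007).

\bibitem{GL} P. Galashin and T. Lam, \emph{Positroid varieties and cluster algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem{GLlinks} P. Galashin and T. Lam, \emph{Plabic links, quivers, and skein relations}, arXiv:2208.01175.

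\bibitem{GSV} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. 3 (2003).

\bibitem{Haupt} N. Haupt, \emph{Euler characteristics of quiver Grassmannians and Ringel--Hall algebras of string algebras}, Algebr. Represent. Theory 15 (2012).

\bibitem{HL} M. Huang and F. Li, \emph{Unfolding of sign-skew-symmetric cluster algebras and its applications to positivity and $F$-polynomials}, Adv. Math. 340 (2018).

\bibitem{KLS} A. Knutson, T. Lam and D. Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. 149 (2013).

\bibitem{KLVW} R. Koetter, W.-C. W. Li, P. Vontobel and J. Walker, \emph{Characterizations of pseudo-codewords of (low-density) parity-check codes}, Adv. Math. 213 (2007).

\bibitem{Lam} T. Lam, \emph{Totally nonnegative Grassmannian and Grassmann polytopes}, Current Developments in Mathematics 2014, Int. Press, 2016.

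\bibitem{LS} T. Lam and D. Speyer, \emph{Cohomology of cluster varieties II: Acyclic case}, arXiv:2111.12759.

\bibitem{Lusztig} G. Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. 3 (1990).

\bibitem{Muller} G. Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. 233 (2013).

\bibitem{Muller2} G. Muller, \emph{$\mathcal A=\mathcal U$ for locally acyclic cluster algebras}, SIGMA 10 (2014).

\bibitem{MS16} G. Muller and D. Speyer, \emph{Cluster algebras of Grassmannians are locally acyclic}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem{MS17} G. Muller and D. Speyer, \emph{The twist for positroid varieties}, Proc. Lond. Math. Soc. 115 (2017).

\bibitem{NS} S. Neville and J. Simental, \emph{Mysterious points in keys but not trees}, arXiv:2603.17890.

\bibitem{Postnikov} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

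\bibitem{Quan} H. Quan, \emph{On cluster deep loci in double Bruhat cells}, arXiv:2608.27870.

\bibitem{SW} L. Shen and D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma 9 (2021).

\bibitem{Tyler} M. Tyler, \emph{Locally acyclic surface type and finite type cluster algebras have no mysterious points}, arXiv:2608.21272.

\end{thebibliography}

\end{document}
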